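\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\eps{\varepsilon}
\def\s{\sigma}
\def\g{\gamma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Zero-free regions, sparse distributions and the complete list of limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a random variable with standard deviation $\s$ whose generating function $\EE z^X$ has no zeros within distance $\delta$ of $1$. When $X\in\{0,\ldots,n\}$, Michelen and Sahasrabudhe showed that $X$ is within Kolmogorov distance $O(\log n/(\delta\s))$ of a normal. We remove the degree from this theorem. If $X$ is real and its support is covered by $N$ intervals of length $1/\delta$, for instance if $X$ takes $N$ values, then the distance is
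\[ O\left(\frac{\log\left(2+N/(\delta\s)^2\right)}{\delta\s}\right), \]
and this is optimal in all three parameters. We then find every limit law in the range where the central limit theorem fails. When $\delta\s$ has order $\log N$, the limits are exactly the standardized laws whose cumulant generating function is entire and obeys an explicit exponential growth bound. They need not be infinitely divisible. When $\delta\s=o(\log N)$, every law with mean zero and variance at most one is a limit. We obtain the corresponding classification for polynomials with a zero-free sector.
\end{abstract}

\maketitle

\section{Introduction}

A zero-free region of a probability generating function can force its coefficients into a Gaussian shape. To make this precise, let $X$ be a random variable with mean $\mu$ and standard deviation $\s=\s(X)>0$, and write
\[ f_X(z)=\EE z^X,\qquad X^\ast=\frac{X-\mu}{\s},\qquad \Delta(X)=\sup_{t\in\R}|\PP(X^\ast\leq t)-\PP(Z\leq t)|, \]
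where $Z\sim N(0,1)$. For $X\in\{0,\ldots,n\}$, Lebowitz, Pittel, Ruelle and Speer \cite{LPRS} proved that $\Delta(X)\to0$ if $f_X$ has no roots in a fixed neighborhood of $1$ and $\s/n^{1/3}\to\infty$. Pemantle conjectured that $\s\to\infty$ should be enough. Michelen and Sahasrabudhe disproved this in \cite{MS1} and went on to locate the true threshold.

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{MS2}}]\label{thm:MS}
Let $n\geq2$ and $X\in\{0,\ldots,n\}$. If $\delta\in(0,1)$ and $f_X$ has no roots in the open disc $B(1,\delta)$, then $\Delta(X)=O(\log n/(\delta\s))$. If $f_X$ has no roots in the sector $|\arg z|<\delta$, then $\Delta(X)=O(1/(\delta\s))$.
\end{theorem}

Eremenko and Fryntov \cite{EF} gave a short proof of the sector bound and extended it to a class of entire characteristic functions. Dinh, Ghosh, Tran and Tran \cite{DGTT} extended the disc bound to real random variables: if $\EE e^{wX}\neq0$ for $|w|\leq r$, then
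\[ \Delta(X)=O\Big(\big(1+\log^+\log\max_{|w|=r}|\EE e^{wX}|\big)\big/(r\s)\Big). \]
Both disc bounds need information on the size of $X$, supplied by the degree or by an exponential moment. Neither says what $X$ can look like once the bound stops tending to zero. This paper deals with both points.

Our first result shows that it is enough to know how many values $X$ takes, however far apart they are. For bounded real $X$ we define $f_X$ on $B(1,1)$ using the principal branch of the logarithm. Let $N_\delta(X)$ be the least number of closed intervals of length $1/\delta$ that cover the support of $X$.

\begin{theorem}\label{thm:sparse}
Let $X$ be a bounded real random variable, let $\delta\in(0,1)$ and put $N=N_\delta(X)$. If $f_X$ has no zeros in $B(1,\delta)$, then $\delta\s=O(\sqrt N)$ and
\[ \Delta(X)=O\left(\frac{\log\left(2+N/(\delta\s)^2\right)}{\delta\s}\right), \]
where the implied constants are absolute.
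\end{theorem}

In particular, $\Delta(X)=O(\log m/(\delta\s))$ if $X$ takes $m$ values. So the degree in Theorem~\ref{thm:MS} may be replaced by the \emph{number of monomials}, and the exponents need not be integers. Section~\ref{sec:sharp} gives a matching lower bound whenever $1\leq\delta\s\leq\sqrt N/8$.

We turn to the remaining range of $\s$. For $a,b\in(0,\infty)$ put
\[ H(x)=H_{a,b}(x)=\max\{bx,-ax\}. \]
For $\g\in(0,\infty]$, let $\cE_\g(a,b)$ be the set of laws of random variables $Y$, with mean $0$ and variance $1$, such that $\EE e^{wY}$ is entire, has no zeros in the strip $|\im w|<\g$, and satisfies
\[ \log\EE e^{xY}=O\big(e^{(1+\eps)H(x)}\big)\quad\text{on }\R,\text{ for each fixed }\eps>0. \]
For example, $\cE_\infty(a,b)$ contains each standardized infinitely divisible law whose L\'evy measure is supported in $[-a,b]$. It always contains laws that are not infinitely divisible as well (Observation~\ref{obs:levy}).

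\begin{theorem}\label{thm:disc}
Let $s_n\to\infty$, $N_n\to\infty$ and $0<\delta_n\leq\delta_0<1$, and suppose that the limits
\[ a=\lim_n\frac{\log N_n}{s_n|\log(1-\delta_n)|},\qquad b=\lim_n\frac{\log N_n}{s_n\log(1+\delta_n)} \]
exist in $[0,\infty]$. Consider all sequences of bounded real random variables $X_n$, defined for large $n$, such that $\s(X_n)\sim s_n$, $N_{\delta_n}(X_n)\leq N_n$ and $f_{X_n}$ has no zeros in $B(1,\delta_n)$.
\begin{enumerate}
\item If $b=0$, then $X_n^\ast\to N(0,1)$ for every such sequence.
\item If $0<b<\infty$, then the set of possible limit laws of $X_n^\ast$ is exactly $\cE_\infty(a,b)$.
\item If $b=\infty$, then it is the set of all laws with mean $0$ and variance at most $1$.
\end{enumerate}
In cases (2) and (3), each limit is attained by a sequence in which $X_n$ takes at most $N_n$ values, all of them integers in $[0,N_n/\delta_n]$, and $f_{X_n}$ has no roots in the annulus $1-\delta_n\leq|z|\leq1+\delta_n$.
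\end{theorem}

Note that $a$ and $b$ are zero, finite or infinite together. In the setting of Pemantle's conjecture we obtain the following.

\begin{corollary}\label{cor:pemantle}
Fix $\delta\in(0,1)$ and let $s_n\to\infty$ with $s_n/\log n\to\kappa<\infty$. Consider all sequences $X_n\in\{0,\ldots,n\}$ with $\s(X_n)\sim s_n$ for which $f_{X_n}$ has no roots in $B(1,\delta)$. If $\kappa>0$, the possible limit laws of $X_n^\ast$ form the set
\[ \cE_\infty\left(\frac1{\kappa|\log(1-\delta)|},\frac1{\kappa\log(1+\delta)}\right). \]
If $\kappa=0$, they are all the laws with mean $0$ and variance at most $1$.
\end{corollary}

Thus, as soon as $\s=o(\log n)$, the zero-free disc places no restriction at all on the limit. The sector half of Theorem~\ref{thm:MS} can be completed in the same way.

\begin{theorem}\label{thm:sector}
Let $s_n\to\infty$ with $s_n=o(n)$, and let $\delta_n>0$ satisfy $\delta_ns_n\to\g<\infty$. Consider all sequences $X_n\in\{0,\ldots,n\}$ with $\s(X_n)\sim s_n$ for which $f_{X_n}$ has no roots in $\{z\neq0:|\arg z|<\delta_n\}$. If $\g>0$, the set of possible limit laws of $X_n^\ast$ is exactly $\cE_\g(\pi/\g,\pi/\g)$. If $\g=0$, it is the set of all laws with mean $0$ and variance at most $1$.
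\end{theorem}

We end with some context. Theorems~\ref{thm:disc} and~\ref{thm:sector} are in the spirit of the Laguerre--P\'olya description of limits of real-rooted polynomials, and like it they are qualitative. Limit laws for polynomials whose roots all lie on the unit circle were studied by Hwang and Zacharovas \cite{HZ}. Bergweiler and Eremenko \cite{BE} solved a dual problem, by describing the limiting \emph{root} distributions of polynomials with positive coefficients. Case (3) of Theorem~\ref{thm:disc} rests on the fact, proved in Section~\ref{sec:dense}, that laws with a zero-free entire characteristic function are weakly dense. This strengthens a theorem of Lindner, Pan and Sato \cite[Theorem 4.1]{LPS} on the density of quasi-infinitely divisible laws, whose characteristic functions are only guaranteed to be zero-free on the real line.

\section{Outline of proof}

Let $K$ be the cumulant generating function of $X$. In Section~\ref{sec:local} we use a reflection argument, which originates in \cite[Section 4]{MS2} and \cite[Lemma 1]{EF}, to bound the cumulants in terms of the logarithm of the growth of $K$. The new step for Theorem~\ref{thm:sparse}, in Section~\ref{sec:count}, is to apply this bound to the exponential tilts of $X$. A tilt that is close to normal has a point of the support near its mean. If $K$ grows quickly, these means sweep out a long interval, and so the support is large. Hence $N$ controls the growth of $K$. In Section~\ref{sec:necessary} we pass to the limit and show that all limit laws lie in the stated classes.

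The converse is harder, since we must place a given law $Y$ on a lattice without creating zeros or negative coefficients. In Section~\ref{sec:lattice} we approximate $\EE e^{wY}$ by a periodic function with almost the same growth and zero-free region, ignoring the signs of its coefficients. In Section~\ref{sec:positive} we show that a small amount of compound Poisson noise makes all of the coefficients positive. Section~\ref{sec:dense} treats arbitrary laws by a more algebraic argument, and Section~\ref{sec:proofs} puts the pieces together.

\section{Definitions and basic properties}

We write $w=x+iy$ and $\C^\ast=\C\setminus\{0\}$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The exponential scale}
If $W$ has all exponential moments, put $M_W(w)=\EE e^{w(W-\EE W)}$ and $K_W=\log M_W$. We always take the branch of the logarithm that is real on the real axis. The triangle inequality gives the property called \emph{weak positivity} in \cite{MS2}:
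\begin{equation}\label{eq:ridge} |M_W(x+iy)|\leq M_W(x). \end{equation}
The \emph{tilt} $W_x$ is obtained by reweighting the law of $W$ in proportion to $e^{xW}$. It has the same support as $W$, mean $\EE W+K_W'(x)$ and variance $K_W''(x)$, and
\[ K_{W_x}(w)=K_W(x+w)-K_W(x)-K_W'(x)w. \]

\begin{fact}[Carath\'eodory]\label{fact:car}
If $F(w)=\sum_{j\geq1}c_jw^j$ is analytic with $\re F\leq A$ in $B(0,r)$, then $|c_j|\leq2Ar^{-j}$. Hence $|F|\leq2A$ and $|F''|\leq32A/r^2$ for $|w|\leq r/2$.
\end{fact}

\subsection{Laurent polynomials}
All of our Laurent polynomials have real coefficients. We write $F\succeq0$ if every coefficient of the Laurent series $F$ is non-negative.

\begin{fact}[Poincar\'e, P\'olya; see {\cite[Theorem 56]{HLP}}]\label{fact:polya}
If a Laurent polynomial $F$ is positive on $(0,\infty)$ and $\lambda>0$, then $(1+\lambda z)^mF\succeq0$ for all large $m$.
\end{fact}

\begin{observation}\label{obs:roots}
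Let $P=\sum_{j=-p}^qc_jz^j$ with $p,q\geq1$ and $c_{-p},c_q>0$, and let $S=\{z\neq0:|\arg z|\leq\phi\}$. If $\phi\max\{p,q\}<\pi$, then $1+P/k$ has no zeros in $S$ for all large $k$. If $\phi\max\{p,q\}<\pi/2$, then $\re P$ is bounded below on $S$.
\end{observation}

Indeed, $P$ is asymptotic to one of its extreme terms as $z\to0$ or $z\to\infty$, and it is bounded on compact subsets of $\C^\ast$.

\section{Weak positivity controls the cumulants}\label{sec:local}

The goal of this section is the following variant of the estimates in \cite{DGTT,MS2}.

\begin{lemma}\label{lem:local}
Let $W$ be bounded with variance $v>0$. Suppose that $M_W$ has no zeros in $B(0,r)$ and that $K_W\leq A$ on $(-r,r)$. For $\lambda>0$ put $h=50r^{-1}\log(2+A/(\lambda r^2))$. Then
\begin{equation}\label{eq:cumulants} |K_W^{(j)}(0)|\leq j!\,(v+\lambda)h^{j-2}\qquad(j\geq3). \end{equation}
If $v\geq\lambda$, then $\Delta(W)=O(h/\sqrt v)$ and the support of $W$ has a point within $O(h)$ of $\EE W$.
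\end{lemma}

\subsection{Reflection}
We shall later use the next lemma with $\alpha$ close to $\pi/\ell$, to obtain the exact constants in Theorem~\ref{thm:disc}.

\begin{lemma}\label{lem:reflect}
Suppose that $K=K_W$ is analytic near the rectangle $[x_1,x_2]\times[0,2\ell]$, with $|K''|\leq B_j$ on the side $x=x_j$. Let $0<\alpha<\pi/\ell$ and $\beta=\alpha\ell/\sin(\alpha\ell)$. Then, for $x_1\leq x\leq x_2$ and $0<t\leq\ell$,
\[ \im K'(x+it)\geq-\beta tE(x),\qquad\text{where } E(x)=B_1e^{-\alpha(x-x_1)}+B_2e^{-\alpha(x_2-x)}. \]
\end{lemma}

\begin{proof}
For $0\leq s\leq t$ consider the harmonic function
\begin{equation}\label{eq:g} g(x,s)=\log\left|\frac{M_W(x+i(t-s))}{M_W(x+i(t+s))}\right|. \end{equation}
It equals $\int_{t-s}^{t+s}\im K'(x+iy)\,dy$. We have $g(x,0)=0$, and $g(x,t)\geq0$ by \eqref{eq:ridge}. Since $|\im K'(x_j+iy)|\leq B_jy$, we also have $|g(x_j,s)|\leq2tsB_j\leq2t\beta\alpha^{-1}\sin(\alpha s)B_j$. So the harmonic function $g+2t\beta\alpha^{-1}\sin(\alpha s)E(x)$ is non-negative on the boundary of $[x_1,x_2]\times[0,t]$, and hence inside it. Divide by $2s$ and let $s\to0$.
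\end{proof}

We also need Rogosinski's inequality \cite{Rog}.

\begin{fact}\label{fact:rog}
Let $F=\sum c_jw^j$ have real coefficients and be analytic near $|w|\leq\ell$. If $\im F(\ell e^{i\phi})\geq0$ for $0\leq\phi\leq\pi$, then $|c_j|\leq jc_1\ell^{1-j}$ for $j\geq1$.
\end{fact}

This holds because $c_j\ell^j=\frac2\pi\int_0^\pi\im F(\ell e^{i\phi})\sin j\phi\,d\phi$ and $|\sin j\phi|\leq j\sin\phi$.

\subsection{Proof of Lemma~\ref{lem:local}}
Put $K=K_W$, $q=A/(\lambda r^2)$ and $\ell=1/h\leq r/8$. By \eqref{eq:ridge} and Fact~\ref{fact:car}, $|K''|\leq32\lambda q$ on $[-r/4,r/4]\times[0,2\ell]$. Lemma~\ref{lem:reflect} with $\alpha=\pi/(2\ell)$ shows that, for $|x|\leq\ell$ and $0\leq t\leq\ell$,
\[ \im K'(x+it)\geq-32\pi\lambda q\,e^{-\pi rh/16}\,t\geq-32\pi\lambda q(2+q)^{-9}t\geq-\lambda t. \]
Applying Fact~\ref{fact:rog} to $K'(w)+\lambda w$ gives \eqref{eq:cumulants}.

Now let $v\geq\lambda$, and put $\eps=h/\sqrt v$ and $T=1/(16\eps)$. By \eqref{eq:cumulants}, the characteristic function $\psi$ of $W^\ast$ satisfies $|\log\psi(\xi)+\xi^2/2|\leq4\eps|\xi|^3\leq\xi^2/4$ for $|\xi|\leq T$. Esseen's smoothing inequality \cite[p.~538]{Feller} gives
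\[ \Delta(W)\leq\frac1\pi\int_{-T}^T\frac{|\psi(\xi)-e^{-\xi^2/2}|}{|\xi|}\,d\xi+\frac4T\leq\frac{4\eps}\pi\int_\R\xi^2e^{-\xi^2/4}\,d\xi+64\eps=O(\eps). \]
Finally, let $d$ be the distance from $\EE W$ to the support. Then $d\leq\sqrt v$ and $\PP(|Z|<d/\sqrt v)\leq2\Delta(W)$, so $d=O(h)$.\qed

\section{Counting the values of $X$}\label{sec:count}

Let $X,\delta,N$ be as in Theorem~\ref{thm:sparse}, with $\delta\leq\delta_0<1$, and let $K=K_X$. For $t\in[0,1]$ define
\[ I_t=[t\log(1-\delta),\,t\log(1+\delta)],\qquad D(t)=\frac1{\delta\s^2}\int_{I_t}K''(x)\,dx,\qquad Q=2+\frac N{(\delta\s)^2}. \]

\begin{lemma}\label{lem:count}
For $t<1$ we have $D(t)\leq CQ\log^3Q$, where $C$ depends only on $t$ and $\delta_0$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:count}}
The function $K$ is analytic on
\[ \Omega=\log B(1,\delta)=\{x+iy:\ |y|<\pi/2,\ e^x+(1-\delta^2)e^{-x}<2\cos y\}. \]
This set is convex, contains $B(0,\delta/2)$, and meets $\R$ in the interior of $I_1$. Let $0\leq t<t'\leq1$, $x\in I_t$ and $r=(t'-t)\delta/2$. By convexity, $B(x,r)\subseteq t'\Omega$. Therefore $K_{X_x}\leq r\delta\s^2D(t')$ on $(-r,r)$, and Lemma~\ref{lem:local} applies to $X_x$ with
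\begin{equation}\label{eq:tilt} r=\frac{(t'-t)\delta}2,\qquad \frac A{\s^2r^2}=\frac{2D(t')}{t'-t}. \end{equation}

Put $C_0=|I_1|/\delta$, which is bounded in terms of $\delta_0$. We may assume that $D(t)\geq2C_0+3$. As in Borel's growth lemma, we first find a place where $D$ grows slowly. Let $t_0=t$ and $t_{k+1}=t_k+(1-t)/(2(k+1)^2)$, so that $t_k<1$ for all $k$. Since $D(1)<\infty$, there is a least $k$ with $D(t_{k+1})\leq2D(t_k)$. Put $D_\ast=D(t_k)$. Then $D_\ast\geq2^kD(t)$, so $t_{k+1}-t_k\geq c/\log^2D_\ast$.

Let $S=\{x\in I_{t_k}:K''(x)\geq\s^2\}$. For $x\in S$, apply Lemma~\ref{lem:local} to $X_x$ with $\lambda=\s^2$, using \eqref{eq:tilt} for the pair $t_k<t_{k+1}$. We find that $\mu+K'(x)$ is within $C\delta^{-1}\log^3D_\ast$ of the support of $X$. So $K'(S)$ has measure at most $CN\delta^{-1}\log^3D_\ast$. On the other hand, $K'$ is increasing, so this measure equals
\[ \int_SK''\geq(D_\ast-C_0)\delta\s^2\geq D_\ast\delta\s^2/2. \]
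Thus $D_\ast/\log^3D_\ast\leq CQ$, and $D(t)\leq D_\ast\leq CQ\log^3Q$.\qed

\subsection{Proof of Theorem~\ref{thm:sparse}}
Halving $\delta$ does not increase $N_\delta(X)$, so we may assume that $\delta\leq1/2$. Apply Lemma~\ref{lem:local} to $X$ with $\lambda=\s^2$, using \eqref{eq:tilt} with $(t,t')=(0,1/2)$. Lemma~\ref{lem:count} gives $h=O(\delta^{-1}\log Q)$, and the bound on $\Delta(X)$ follows.

To prove that $\delta\s=O(\sqrt N)$ we may assume that $Q\leq3$, so $D(1/2)=O(1)$. Then Lemma~\ref{lem:local} applies to every $X_x$ with $x\in I_{1/4}$, with $\lambda=\s^2/2$ and $h=O(1/\delta)$. By \eqref{eq:cumulants} at $x=0$, we have $K''\geq\s^2/2$ on an interval $[-c\delta,c\delta]\subseteq I_{1/4}$. The image of this interval under $\mu+K'$ has length at least $c\delta\s^2$ and lies within $O(1/\delta)$ of the support. Hence $\delta\s^2=O(N/\delta)$.\qed

\section{Which laws can appear}\label{sec:necessary}

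\begin{lemma}\label{lem:necessary}
In case (2) of Theorem~\ref{thm:disc}, every limit law lies in $\cE_\infty(a,b)$. In Theorem~\ref{thm:sector} with $\g>0$, every limit law lies in $\cE_\g(\pi/\g,\pi/\g)$.
\end{lemma}

\subsection{Growth in a half-strip}
We use Carleman's method of differential inequalities.

\begin{lemma}\label{lem:strip}
Let $K$ be analytic near $[0,\infty)\times[-\pi/h,\pi/h]$ and real on the real axis. If $\im K'(x+iy)\geq-By$ for $x\geq0$ and $0\leq y\leq\pi/h$, where $B\geq0$, then $K(x)\leq Ce^{hx}$ for $x\geq0$.
\end{lemma}

\begin{proof}
The function $u=\im K'+By$ is harmonic, odd in $y$, and non-negative for $y\geq0$. Put $J(x)=\int_0^{\pi/h}u(x+iy)\sin(hy)\,dy$. Integrating by parts twice gives
\[ J''=h^2J-hu(x+i\pi/h)\leq h^2J. \]
So $e^{-hx}(J'+hJ)$ is non-increasing. Hence $(e^{hx}J)'\leq Ce^{2hx}$ and $J\leq Ce^{hx}$. For $x\geq\pi/(2h)$, the derivative $u_y(x)=K''(x)+B$ is a positive constant times the integral of $yu$ over the disc $B(x,\pi/(2h))$. On the upper half of this disc $y\leq C\sin(hy)$. Therefore $K''(x)\leq Ce^{hx}$, and we integrate twice.
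\end{proof}

\subsection{Proof of Lemma~\ref{lem:necessary}}
Suppose that $X_n^\ast\to Y$, and write $\s_n=\s(X_n)$ and $K_n=K_{X_n^\ast}$. In both settings we first show that
\begin{equation}\label{eq:gronwall} |K_n'''|\leq C(K_n''+1) \end{equation}
on real intervals that exhaust $\R$. By Gr\"onwall's inequality, \eqref{eq:gronwall} bounds $K_n$ on compact subsets of $\R$, uniformly in large $n$. It follows that $Y$ has all exponential moments, mean $0$ and variance $1$, and that $M_{X_n^\ast}\to M_Y$ locally uniformly on $\C$.

\emph{The disc.} Here $\delta_n\s_n$ has order $\log N_n$, and so tends to infinity. We use the notation of Section~\ref{sec:count} for $X_n$. Lemma~\ref{lem:count} gives $D(t)\leq N_n^{1+o(1)}$ for each fixed $t<1$. By \eqref{eq:tilt}, Lemma~\ref{lem:local} applies to all tilts by $x\in I_{1/4}$, with $\lambda=\s_n^2$ and $h=O(\delta_n^{-1}\log N_n)=O(\s_n)$. This gives \eqref{eq:gronwall} on $\s_nI_{1/4}$. By Hurwitz's theorem $M_Y$ has no zeros, and $K_n\to K_Y$ locally uniformly.

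Now fix $h>\alpha>b$ and choose $t<1$ with $\alpha t>b$. Apply Lemma~\ref{lem:reflect} to $K_n$ with $\ell=\pi/h$, $x_1=0$ and
\[ x_2=t\s_n\log(1+\delta_n)=(t/b+o(1))\log N_n. \]
For large $n$ the rectangle is zero-free, since the radius $\s_nr$ given by \eqref{eq:tilt} with $t'=(1+t)/2$ tends to infinity. We may take $B_1=O(1)$. By \eqref{eq:tilt} and Fact~\ref{fact:car} we may take $B_2=N_n^{1+o(1)}$, so that $B_2e^{-\alpha x_2}\to0$. In the limit, $K_Y$ satisfies the hypothesis of Lemma~\ref{lem:strip}, and so $K_Y(x)\leq Ce^{hx}$ for $x\geq0$. The same argument applied to $K_n(-w)$, with $x_2=t\s_n|\log(1-\delta_n)|$, gives $K_Y(-x)\leq Ce^{hx}$ for each $h>a$.

\emph{The sector.} Here $M_{X_n^\ast}$ has no zeros in $|y|<\delta_n\s_n$. Let $0<t<\delta_n\s_n$ and define $g$ by \eqref{eq:g} with $W=X_n^\ast$. Only the denominator can vanish when $0\leq s\leq t$, so $g$ is superharmonic on this strip. It is non-negative on both boundary lines. It also tends to $0$ uniformly as $|x|\to\infty$, because a single exponential then dominates $M_W$. Hence $g\geq0$, and letting $s\to0$ gives $\im K_n'(x+it)\geq0$.

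Fact~\ref{fact:rog}, applied to $K_n'$ on discs of radius $\g/2$ with real centers, now gives \eqref{eq:gronwall} on $\R$. By Hurwitz's theorem $M_Y$ has no zeros in $|y|<\g$, and $\im K_Y'\geq0$ for $0\leq y<\g$. We finish by applying Lemma~\ref{lem:strip} to $K_Y(\pm w)$, for each $h>\pi/\g$.\qed

\section{From a limit law to a Laurent series}\label{sec:lattice}

This section and the next are devoted to the main step of the converse.

\begin{lemma}\label{lem:approx}
Let $Y$ have law in $\cE_\g(a,b)$.
\begin{enumerate}
\item[(i)] If $\g=\infty$, then $Y$ is a limit in distribution of variables $W^\ast$, where $W\in\Z$ and $f_W=e^P$ for a Laurent polynomial $P$ with exponents in the open interval $(-a\s(W),b\s(W))$.
\item[(ii)] If $a=b=\pi/\g$, then $Y$ is a limit in distribution of variables $W^\ast$, where $W\in\Z$ has finite support and $f_W$ has no zeros with $|\arg z|\leq\g/\s(W)$.
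\end{enumerate}
\end{lemma}

We treat the two cases together. Fix $0<\theta<\theta_1<\cdots<\theta_6<1$, and put $M(w)=M_Y(\theta w)$ and $y_0=\min\{1,\g\}/4$. We shall work on the lattice $L^{-1}\Z$, where $L$ is a large integer. Constants may depend on $Y,a,b,\g$ and the numbers just fixed, but not on $L$.

\begin{lemma}\label{lem:periodic}
For large $L$ there is a function $\Phi_L$, analytic on $\C^\ast$ and positive on $(0,\infty)$, such that $M_L(w)=\Phi_L(e^{w/L})$ has the following properties.
\begin{enumerate}
\item[(a)] $M_L\to M$ locally uniformly on $\C$.
\item[(b)] $\log|M_L(w)|\leq Ce^{\theta_3H(x)}$ for all $w$.
\item[(c)] $M_L(w)\neq0$ and $|\log M_L(w)|\leq Ce^{\theta_3H(x)}$ when $|y|\leq y_0$.
\end{enumerate}
In case (i), $\Phi_L=e^P$ for a Laurent polynomial $P$ with exponents in $[-\theta_2aL,\theta_2bL]$. In case (ii), $\Phi_L$ is a Laurent polynomial with no zeros in $|\arg z|\leq\g/(\theta_3L)$.
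\end{lemma}

\subsection{Factoring on an annulus}
For $\tau>0$ let $\cA(\tau)=\{z\in\C^\ast:H(\log|z|)\leq\tau\}$.

\begin{lemma}\label{lem:factor}
Let $0<\tau'<\tau$ and $B\geq1$. Let $\Psi$ be analytic on $\C^\ast$ and positive on $(0,\infty)$, with $\Psi(1)=1$ and $\log|\Psi|\leq B$ on $\cA(\tau)$. Then on $\cA(\tau')$ we can write
\[ \Psi=Re^F,\qquad R(z)=z^\nu\prod_{i=1}^d(z-\zeta_i), \]
where the $\zeta_i$ are zeros of $\Psi$ in $\cA(\tau)$, the function $F$ is analytic, and $R$ and $F$ have real Laurent coefficients. Moreover $d$, $|\nu|$ and $|F|$ are at most $CB$, where $C=C(a,b,\tau,\tau')$. If $\Psi$ has an analytic logarithm on $\C^\ast$, then $R=1$.
\end{lemma}

\begin{proof}
Let $\tau_1=(\tau+\tau')/2$, and let $\zeta_1,\ldots,\zeta_d$ be the zeros of $\Psi$ in $\cA(\tau_1)$, with multiplicity. The Green function of $\cA(\tau)$ with pole at $1$ is bounded away from $0$ on $\cA(\tau_1)$, so the Poisson--Jensen formula gives $d\leq CB$.

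Put $\Psi_1=\Psi/\prod_i(z-\zeta_i)$. Then $\log|\Psi_1|\leq CB$ on the boundary of $\cA(\tau)$, and hence inside it. Also $\Psi_1(1)\geq e^{-CB}$. Since $\log|\Psi_1|$ is harmonic on $\cA(\tau_1)$, Harnack's inequality shows that it and its gradient are $O(B)$ on $\cA(\tau')$. So $\Psi_1'/\Psi_1=O(B)$ there. Let $\nu$ be the winding number of $\Psi_1$ along the unit circle, and let $F$ be the logarithm of $z^{-\nu}\Psi_1$ that is real at $1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:periodic}}
We make $M$ periodic by a change of variable. Fix an integer $m\geq1+\max\{a/b,b/a\}$ and put
\[ \omega(w)=\frac2{m-1}\sum_{k=1}^{m-1}\Big(1-\frac km\Big)\frac{\sinh kw}k. \]
Then $\omega(0)=0$, $\omega'(0)=1$, and $\omega$ maps the imaginary axis into itself. The Fej\'er kernel takes values in $[0,m]$, so $-1/(m-1)\leq\omega'(iy)\leq1$. By the choice of $m$, this gives $H(x\omega'(iy))\leq H(x)$. Since $\re\omega(w)=x\omega'(iy)+O(x^2)$ for small $x$, we have, for small $\tau$,
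\[ H(\re\omega(w))\leq(1+O(\tau))H(x)\qquad\text{when }H(x)\leq\tau. \]

Define $\Psi$ on $\C^\ast$ by $\Psi(e^{w/L})=M(L\omega(w/L))$, and write $z=e^{w/L}$ from now on. Then $\Psi(z)\to M(w)$ locally uniformly in $w$. For each $\eps>0$, \eqref{eq:ridge} gives $\log|M(w)|\leq C_\eps e^{(1+\eps)\theta H(x)}$. Since $M\geq1$ on $\R$, Fact~\ref{fact:car} gives a bound of the same form for $|\log M(w)|$ when $|y|\leq2y_0$. Also, $|\im L\omega(w/L)|\leq(1+O(\tau))|y|$ when $H(x)\leq\tau L$ and $|y|\leq\tau L$, while $M$ has no zeros in $|y|<\g/\theta$. So we can fix $\tau$ small enough that, for large $L$ and $H(x)\leq\tau L$,
\begin{equation}\label{eq:Psi} \log|\Psi(z)|\leq Ce^{\theta_1H(x)},\qquad |\log\Psi(z)|\leq Ce^{\theta_1H(x)}\ \text{ if }|y|\leq y_0, \end{equation}
and, in case (ii), $\Psi(z)\neq0$ if $|y|\leq\g/\theta_1$.

Choose $\tau''<\tau'<\tau$ with $\theta_1\tau<\theta_2\tau''$. Apply Lemma~\ref{lem:factor} with $B=Ce^{\theta_1\tau L}$ to write $\Psi=Re^F$. Let $P$ be the part of $F=\sum c_jz^j$ with exponents in $[-\theta_2aL,\theta_2bL]$. If $H(x)=tL$ and $j\geq0$, Cauchy's estimates on $\cA(\tau')$ give
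\[ |c_jz^j|\leq CBe^{j(t-\tau')/b},\qquad |c_{-j}z^{-j}|\leq CBe^{j(t-\tau')/a}. \]
Note that $Be^{-\theta_2\tau''L}$ is exponentially small in $L$. Summing the estimates above, we obtain
\begin{align}
|F-P|&\leq CBe^{\theta_2L(t-\tau')}=o(1)e^{\theta_2H(x)}&&\text{if }t\leq\tau'',\label{eq:near}\\
|P|&\leq CLBe^{\theta_2L(t-\tau'')}=o(1)e^{\theta_2H(x)}&&\text{if }t\geq\tau''.\label{eq:far}
\end{align}
We have $\log|R|\leq CB(1+t)$ everywhere. On the convex sector $|y|\leq y_0$, each factor $z-\zeta_i$ has modulus at least $c/L$ and its argument varies by at most $\pi$, so $|\log R|\leq CB(t+\log L)$ there. For $t\geq\tau''$, both of these bounds are $o(1)e^{\theta_2H(x)}$.

It follows that $Re^P$ satisfies (a), (b) and (c). For $t\leq\tau''$ we write it as $\Psi e^{P-F}$ and use \eqref{eq:Psi} and \eqref{eq:near}. For $t\geq\tau''$ we use \eqref{eq:far} and the bounds on $R$. In case (i) we have $R=1$, and we are done.

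In case (ii), let $q=\lfloor\theta_2bL\rfloor+1$ and $P_1=P+L^{-1}(z^q+z^{-q})$, so that $|P_1-P|\leq2L^{-1}e^{\theta_3H(x)}$. Put
\[ \Phi_L=R\,(1+P_1/k)^k, \]
where $k$ is large in terms of $L$. Since $b\g=\pi$, Observation~\ref{obs:roots} shows that $\Phi_L$ has no zeros in $|\arg z|\leq\g/(\theta_3L)$, and that $\re P_1/k\geq-1/2$ for $|y|\leq y_0$. Thus $|k\log(1+P_1/k)|\leq2|P_1|$ for $|y|\leq y_0$, while $k\log|1+P_1/k|\leq|P_1|$ everywhere. This gives (b) and (c) for $t\geq\tau''$. Finally, for large $k$ we have $|k\log(1+P_1/k)-P_1|\leq1/L$ on the compact set $\cA(\tau'')$. This gives (a), and also (b) and (c) for $t\leq\tau''$.\qed

\section{Restoring positivity}\label{sec:positive}

The coefficients of $\Phi_L$ may be negative. We repair this by the saddle point method, which is used for a similar purpose in \cite{BE,Hayman}.

\subsection{A saddle point criterion}

\begin{lemma}\label{lem:saddle}
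For each $C_0\geq1$ there is $v_0>0$ with the following property. Let $\Phi=\sum p_jz^j$ be analytic on $\C^\ast$ and positive on $(0,\infty)$, let $L\geq1$, and put $\Lambda(w)=\log\Phi(e^{w/L})$. Suppose that for every real $x$ with $|x|\geq x_0$ we have $v:=\Lambda''(x)\geq v_0$, that $\Lambda$ is analytic at $x+iy$ with $|\Lambda'''(x+iy)|\leq C_0v$ for $|y|\leq1/C_0$, and that
\begin{equation}\label{eq:minor} \int_{1/C_0\leq|y|\leq\pi L}\frac{|\Phi(e^{(x+iy)/L})|}{\Phi(e^{x/L})}\,dy\leq\frac1v. \end{equation}
Then $p_j>0$ whenever $j/L\geq\Lambda'(x_0)$ or $j/L\leq\Lambda'(-x_0)$.
\end{lemma}

\begin{proof}
For such $j$ there is an $x$ with $|x|\geq x_0$ and $\Lambda'(x)=j/L$. By Cauchy's formula, the real number $p_j$ is a positive multiple of
\[ \int_{-\pi L}^{\pi L}\frac{\Phi(e^{(x+iy)/L})}{\Phi(e^{x/L})}e^{-iy\Lambda'(x)}\,dy. \]
For $|y|\leq1/C_0$ the integrand is $e^{-vy^2/2+E}$, where $|E|\leq C_0v|y|^3/6\leq vy^2/6$. It therefore differs from $e^{-vy^2/2}$ by at most $C_0v|y|^3e^{-vy^2/3}$. So the integral is $\sqrt{2\pi/v}+O(C_0/v)$, which is positive if $v_0$ is large.
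\end{proof}

\subsection{Proof of Lemma~\ref{lem:approx}}
Let $J$ be the set of integers in $[-\theta_5aL,\theta_5bL]$, with the largest one removed if this is needed to make $|J|$ even. Define
\[ \Gamma_L(z)=\eta\Big(L^2(z+2+z^{-1})+\frac1L\sum_{j\in J}z^j\Big),\qquad G_L(w)=\Gamma_L(e^{w/L})-\Gamma_L(1). \]
Then $G_L$ converges locally uniformly to $G(w)=\eta\big(w^2+\int_{-\theta_5a}^{\theta_5b}(e^{sw}-1)\,ds\big)$. We fix $\eta>0$ so that $G''(0)=1-\theta^2$. Note that $e^{G(w)}=\EE e^{wU}$, where $U$ is the sum of a Gaussian and an independent compound Poisson variable. Take $U$ independent of $Y$. Then $Y_\theta=\theta Y+U$ has variance $1$ and a continuous, strictly positive density.

We claim that for large $L$ every coefficient $p_j$ of $\Phi=\Phi_Le^{\Gamma_L-\Gamma_L(1)}$ is positive. We first check the hypotheses of Lemma~\ref{lem:saddle} for $\Lambda=\log M_L+G_L$, with $C_0$ and $x_0$ independent of $L$. Since $\Gamma_L\succeq0$, we have
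\[ ce^{\theta_4H(x)}\leq G_L''(x)\leq Ce^{H(x)},\qquad |G_L'''(x+iy)|\leq\max\{a,b\}G_L''(x). \]
By (c) and Cauchy's estimates, the second and third derivatives of $\log M_L$ are $O(e^{\theta_3H(x)})$ for $|y|\leq y_0/2$. So for large $|x|$, the quantity $v=\Lambda''(x)$ is within a factor $2$ of $G_L''(x)$, and the bound on $\Lambda'''$ holds with a fixed $C_0\geq2/y_0$. Next, for $1/C_0\leq|y|\leq\pi L$ we have
\begin{equation}\label{eq:damp} G_L(x)-\re G_L(x+iy)\geq cy^2+ce^{\theta_4H(x)}. \end{equation}
Indeed, every monomial of $\Gamma_L$ makes a non-negative contribution to the left side. The term $cy^2$ comes from $2\eta L^2\cosh(x/L)(1-\cos(y/L))$. For the other term, suppose that $x\geq0$; the case $x<0$ is symmetric. The $j\in J$ with $j\geq\theta_4bL$ form a block of $m\geq cL$ consecutive integers. On this block $e^{jx/L}\geq e^{\theta_4H(x)}$ and
\[ \sum_j\big(1-\cos(jy/L)\big)\geq m-\left|\frac{\sin(my/2L)}{\sin(y/2L)}\right|\geq cL. \]
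This proves \eqref{eq:damp}. By (b), (c) and \eqref{eq:damp}, the integral in \eqref{eq:minor} is at most $C\exp(Ce^{\theta_3H(x)}-ce^{\theta_4H(x)})$, which is less than $1/v$ for large $|x|$. So Lemma~\ref{lem:saddle} applies. As $\Lambda'(\pm x_0)$ converges when $L\to\infty$, there is a constant $C_1$ such that $p_j>0$ whenever $|j|\geq C_1L$.

For the remaining coefficients we use
\[ Lp_j=\frac1{2\pi}\int_{-\pi L}^{\pi L}M_L(iy)e^{G_L(iy)}e^{-ijy/L}\,dy. \]
By (b), the integrand has modulus at most $Ce^{-cy^2}$. By (a) and dominated convergence, $Lp_j$ differs from the density of $Y_\theta$ at $j/L$ by $o(1)$, uniformly in $j$. This density is bounded away from $0$ on $[-C_1,C_1]$, which proves the claim.

Let $W_L$ have generating function $\Phi/\Phi(1)$. The moment generating function of $W_L/L$ converges locally uniformly to that of $Y_\theta$. So $\s(W_L)\sim L$ and $W_L^\ast\to Y_\theta^\ast$. Moreover $Y_\theta^\ast\to Y$ as $\theta\to1$. In case (i), the exponents of $\log\Phi$ lie in $[-\theta_5aL,\theta_5bL]$, and the proof is complete.

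In case (ii), fix a large $L$, so that $\s(W_L)>\theta_6L$, and consider the Laurent polynomials
\[ \Phi_L\,(1+\Gamma_L/k)^k=\sum_{i=0}^k\binom kik^{-i}\,\Gamma_L^i\Phi_L. \]
They converge locally uniformly on $\C^\ast$ to $\Phi_Le^{\Gamma_L}$ as $k\to\infty$. Since $|J|$ is even, $\Gamma_L$ is $1+z$ times a Laurent polynomial with non-negative coefficients. So Fact~\ref{fact:polya} gives an $i_0$ with $\Gamma_L^i\Phi_L\succeq0$ for all $i\geq i_0$. The terms with $i<i_0$ affect only a fixed finite set of coefficients, and those coefficients have positive limits. Hence, for large $k$, we obtain a multiple of the generating function of a finitely supported variable $W$. By Observation~\ref{obs:roots} it has no zeros in $|\arg z|\leq\g/(\theta_6L)$. As $k\to\infty$ we have $\s(W)\to\s(W_L)$ and $W^\ast\to W_L^\ast$, which proves (ii).\qed

\section{Zero-free laws are dense}\label{sec:dense}

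\begin{lemma}\label{lem:dense}
Every law with mean $0$ and variance at most $1$ is a limit in distribution of variables $W^\ast$, where $W\in\Z$ and $f_W=e^P$ for a Laurent polynomial $P$.
\end{lemma}

\subsection{Two preparations}

\begin{observation}\label{obs:finite}
Every law with mean $0$ and variance at most $1$ is a limit in distribution of variables $V^\ast$, where $V\in\Z$ has finite support.
\end{observation}

To see this, first raise the variance to $1$ by mixing in two symmetric atoms of small mass. Then approximate in $L^2$ by variables with finitely many rational values, and clear denominators.

The next lemma is a two-sided form of a result of Hayman \cite{Hayman}.

\begin{lemma}\label{lem:hayman}
Let $P=\sum_{j=-p}^qc_jz^j$, where $p,q\geq2$ and $c_{-p},c_{1-p},c_{q-1},c_q>0$. Then all but finitely many coefficients of $e^P$ are positive.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:saddle} with $L=1$, $C_0=p+q$ and $\Lambda(w)=P(e^w)$. As $x\to\infty$ we have $v\sim q^2c_qe^{qx}$ and $|\Lambda'''(x+iy)|\leq(q+o(1))v$. For $1/C_0\leq|y|\leq\pi$, the sum $(1-\cos qy)+(1-\cos(q-1)y)$ is bounded away from $0$. So $\Lambda(x)-\re\Lambda(x+iy)\geq ce^{(q-1)x}-Ce^{(q-2)x}$, which gives \eqref{eq:minor}. The case $x\to-\infty$ is symmetric.
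\end{proof}

\subsection{Proof of Lemma~\ref{lem:dense}}
By Observation~\ref{obs:finite}, it suffices to approximate $V^\ast$ for a finitely supported $V\in\Z$. After an arbitrarily small tilt, $f_V$ has no zeros on the unit circle. After an integer shift of $V$, it has winding number $0$ there. Then $f_V=e^g$, where $g$ is analytic with real coefficients near an annulus $\rho_0\leq|z|\leq1/\rho_0$ with $\rho_0<1$. Fix $\rho\in(\rho_0,1)$ and $\eps>0$, and put
\[ T(z)=g(z)+\eps\sum_{j\in\Z}\rho^{|j|}z^j=\sum_{j\in\Z}t_jz^j\qquad(\rho<|z|<1/\rho). \]
Every coefficient of $e^T=f_Ve^{T-g}$ is positive. We shall find Laurent polynomials $P_k$ that converge to $T$ locally uniformly on this annulus and satisfy $e^{P_k}\succeq0$ for large $k$. Uniform convergence near the unit circle implies convergence of laws and of moments. So the lemma will follow on taking $f_W=e^{P_k-P_k(1)}$, letting $k\to\infty$, and then letting $\eps\to0$.

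Since $t_j\sim\eps\rho^{|j|}$, we can fix $d\geq2$ with $t_j>0$ for $|j|\geq d-1$. Put $T_0=\sum_{|j|\leq d}t_jz^j$. By Lemma~\ref{lem:hayman}, the symmetric partial sums of $e^{T_0}$ are eventually increasing on $(0,\infty)$, and are eventually positive near $0$ and near $\infty$. They converge locally uniformly to $e^{T_0}>0$. So $e^{T_0}$ is the sum of a Laurent polynomial that is positive on $(0,\infty)$ and a series with non-negative coefficients. By Fact~\ref{fact:polya} there is an $m$ such that
\[ Ue^{T_0}\succeq0,\qquad\text{where }U=(1+\rho_0z)^m. \]

Write $T/U=\sum u_jz^j$ on $\rho<|z|<1/\rho$. The only singularities of $T/U$ in $\rho_0<|z|<1/\rho_0$ are simple poles at $\rho$ and $1/\rho$. Hence $u_{\pm j}\sim\eps\rho^j/U(\rho^{\mp1})$ as $j\to\infty$, and $u_j>0$ for large $|j|$. Define
\[ P_k=U\sum_{|j|\leq k}u_jz^j, \]
so that $P_k\to T$. If $|j|\leq k-m$, the coefficient of $z^j$ in $P_k$ is $t_j$. For the other $j\in[-k,k+m]$ it is a non-empty positive combination of numbers $u_i$ with $|i|>k-2m$. So we can fix a large $k_0$ such that $P_{k_0}-T_0\succeq0$, Lemma~\ref{lem:hayman} applies to $P_{k_0}$, and $u_j>0$ for $|j|>k_0$. In particular $Ue^{P_{k_0}}=Ue^{T_0}e^{P_{k_0}-T_0}\succeq0$.

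For $k\geq k_0$ we have $P_k-P_{k_0}=US$ with $S\succeq0$, and therefore
\[ e^{P_k}-e^{P_{k_0}}=Ue^{P_{k_0}}\sum_{i\geq1}\frac{U^{i-1}S^i}{i!}\succeq0. \]
So the coefficients of $e^{P_k}$ are positive outside a finite set of indices that does not depend on $k$. On that finite set they converge to the coefficients of $e^T$, which are positive. Thus $e^{P_k}\succeq0$ for large $k$.\qed

\section{Proofs of Theorems~\ref{thm:disc} and~\ref{thm:sector}}\label{sec:proofs}

Two remarks apply to both theorems. First, any limit of standardized variables has mean $0$, by uniform integrability, and variance at most $1$, by Fatou's lemma. Together with Lemma~\ref{lem:necessary}, this shows that no limits other than the stated ones occur. Second, a diagonal argument shows that the set of laws attained by sequences of the required kind is weakly closed. So it is enough to attain the approximating laws constructed above.

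\subsection{Proof of Theorem~\ref{thm:sector}}
By Lemma~\ref{lem:approx}(ii) if $\g>0$, and by Observation~\ref{obs:finite} if $\g=0$, it suffices to attain $W^\ast$, where $W\in\Z$ has finite support and every non-zero root of $f_W$ satisfies $|\arg\zeta|>\g/\s(W)$. Shift $W$ so that its least value is $0$. Put $k_n=\lfloor s_n/\s(W)\rfloor$ and $X_n=k_nW$. Then $X_n^\ast=W^\ast$, $\s(X_n)\sim s_n$, and $X_n\leq n$ for large $n$. Since $f_{X_n}(z)=f_W(z^{k_n})$ and $k_n\delta_n\to\g/\s(W)$, the sector $|\arg z|<\delta_n$ is free of roots for large $n$.\qed

\subsection{Proof of Theorem~\ref{thm:disc}}
We need to know how far the zero-free region of $e^P$ survives truncation.

\begin{lemma}\label{lem:truncate}
Let $W\in\Z$ be non-constant with $f_W=e^P$, where $P$ has exponents in $[-p,q]$ and $p,q>0$. There is $c>0$ such that, for all large $m$, the function $\sum_{|j|\leq m}\PP(W=j)z^j$ has no zeros in $(cm)^{-1/p}\leq|z|\leq(cm)^{1/q}$.
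\end{lemma}

\begin{proof}
Let $S$ be the sum of the absolute values of the coefficients of $P$, and let $c=1/(4Se^{p+q})$. For $z$ in the annulus, $|P(z)|$ and $|P(e^{\pm1}|z|)|$ are at most $m/4$. Therefore
\[ \sum_{|j|>m}\PP(W=j)|z|^j\leq e^{-m}\big(f_W(e|z|)+f_W(|z|/e)\big)\leq2e^{-3m/4}<e^{-m/4}\leq|f_W(z)|.\qedhere \]
\end{proof}

Case (1) of the theorem follows from Theorem~\ref{thm:sparse}. In cases (2) and (3), by Lemmas~\ref{lem:approx}(i) and~\ref{lem:dense}, it suffices to attain $W^\ast$, where $W$ is as in Lemma~\ref{lem:truncate} with $p<a\s(W)$ and $q<b\s(W)$. Put
\[ k_n=\Big\lfloor\frac{s_n}{\s(W)}\Big\rfloor,\qquad m_n=\Big\lfloor\frac{N_n}{3(1+k_n\delta_n)}\Big\rfloor. \]
Since $b>0$, we have $k_n\delta_n=O(\log N_n)$, and so $\log m_n\sim\log N_n$. Let $W_n$ be $W$ conditioned on $|W|\leq m_n$, and let $X_n=k_n(W_n+m_n)$. Then $X_n$ takes at most $N_n$ values, all of them integers in $[0,N_n/\delta_n]$. Also $\s(X_n)\sim s_n$ and $X_n^\ast\to W^\ast$. Finally,
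\[ \frac{qk_n\log(1+\delta_n)}{\log(cm_n)}\to\frac q{b\s(W)}<1,\qquad \frac{pk_n|\log(1-\delta_n)|}{\log(cm_n)}\to\frac p{a\s(W)}<1. \]
So, for large $n$, the map $z\mapsto z^{k_n}$ sends $1-\delta_n\leq|z|\leq1+\delta_n$ into the annulus of Lemma~\ref{lem:truncate}. Hence $f_{X_n}$ has no roots there.\qed

\medskip
Corollary~\ref{cor:pemantle} follows by using $N_n=n$ to restrict the limits and $N_n=\delta n$ to attain them.

\section{Sharpness of results}\label{sec:sharp}

To show that Theorem~\ref{thm:sparse} is optimal, we tune the dilated binomial example of \cite[Section 11]{MS2}.

\begin{theorem}
Let $\delta\in(0,1)$, let $N$ be an integer, and suppose that $1\leq\delta\s\leq\sqrt N/8$. Then there is a non-negative integer-valued $X$, with $N$ values and standard deviation $\s$, such that $f_X$ has no roots in $B(1,\delta)$ and
\[ \Delta(X)\geq c\min\left\{1,\frac{\log\left(2+N/(\delta\s)^2\right)}{\delta\s}\right\}, \]
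where $c>0$ is absolute.
\end{theorem}

\begin{proof}
Put $\lambda=\log(N/(\delta\s)^2)\geq4$ and $k=\lceil\lambda/\delta\rceil$. Let $X=k\cdot\mathrm{Bin}(N-1,p)$, where $p\leq1/2$ solves
\[ p(1-p)=\frac{\s^2}{k^2(N-1)}\leq\frac{e^{-\lambda}}{15}. \]
Then $(1-p)/p\geq15e^\lambda/4>e^{k\delta}$, so every root of $f_X$ has modulus greater than $e^\delta$. The variable $X^\ast$ lies in a translate of $(k/\s)\Z$, so it misses an open interval of length $k/(2\s)$ with an endpoint at $0$. Hence $\Delta(X)\geq c\min\{1,k/\s\}$, and $k/\s\geq\lambda/(\delta\s)$.
\end{proof}

The non-normal, non-degenerate limits of such examples are of Poisson type, which might suggest that all limits at the threshold are infinitely divisible. A construction going back to L\'evy \cite{Levy} shows that this is false, however large the constant $\kappa$ in Corollary~\ref{cor:pemantle} is.

\begin{observation}\label{obs:levy}
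For all $a,b>0$, the class $\cE_\infty(a,b)$ contains a law that is not infinitely divisible.
\end{observation}

\begin{proof}
Let $P=1+z-z^2/4+z^3+z^4$ and $\lambda\geq1$. Direct expansion shows that $P^2$, $P^3$ and $\lambda P+\lambda^2P^2/2$ have non-negative coefficients. So $e^{\lambda(P-P(1))}$ is the generating function of a variable $W$, which has variance $25\lambda$. The law of $W^\ast$ lies in $\cE_\infty(a,b)$ once $4/(5\sqrt\lambda)\leq b$. An infinitely divisible law on the non-negative integers with an atom at $0$ is compound Poisson, and the negative coefficient of $z^2$ in $\log f_W$ rules this out.
\end{proof}

\end{document}
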